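\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{maintheorem}{Theorem}

\title[Hamiltonian star systems and spectral gaps]{Hyperbolicity of Hamiltonian star systems from a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bessa, Rocha and Torres that Hamiltonian star systems are Anosov in every dimension $2d\geq 4$. The uniform estimates come from a spectral gap of a self-adjoint operator. The only perturbation theorem quoted is the closing lemma of Pugh and Robinson.
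\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stability and closed orbits}

A dynamical system is \emph{structurally stable}, in the sense that goes back to Andronov and Pontrjagin (\cite{AP}), when all nearby systems have the same orbits up to a homeomorphism. The stability conjecture predicts that such a system is uniformly hyperbolic on its non-wandering set, and Ma\~n\'e proved this for $C^1$-diffeomorphisms (\cite{Ma2}). The link between the two notions is made by periodic orbits. Stability prevents them from bifurcating, so each of them is hyperbolic and stays so under perturbation. The difficulty is to obtain constants of hyperbolicity which do not depend on the orbit.

\subsection{Star systems}

A system is called a \emph{star system} if no nearby system has a non-hyperbolic periodic orbit or equilibrium. Star diffeomorphisms satisfy Axiom A, by work of Ma\~n\'e, Aoki and Hayashi (\cite{Ma1,Ao,Ha}), and so do nonsingular star flows, by a theorem of Gan and Wen (\cite{GW}). For conservative systems the conclusion becomes the Anosov property. This is due to Newhouse for symplectomorphisms (\cite{N}), to Arbieto and Catalan for volume-preserving diffeomorphisms (\cite{AC}), and to Bessa and Rocha and to Ferreira for divergence-free vector fields (\cite{BR,Fe}).

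Hamiltonian flows were treated by Bessa, Ferreira and Rocha in dimension four (\cite{BFR}) and by Bessa, Rocha and Torres in all dimensions (\cite{BRT}). The latter paper also deduces the stability conjecture for Hamiltonians, by a separate argument which we do not revisit. Its proof that star systems are Anosov has two stages. A dominated splitting is built from a Hamiltonian version of the dichotomy of Bonatti, Gourmelon and Vivier (\cite{BGV}) and a Hamiltonian Franks lemma (\cite{V}). The splitting is then shown to be hyperbolic, using a theorem of Bochi and Viana (\cite{BV}) and the ergodic closing lemma (\cite{Ar}). Another route is to combine the Franks lemma and the ordinary closing lemma with Contreras' theorem that bounded, stably hyperbolic families of periodic symplectic cocycles are uniformly hyperbolic (\cite{Co}, see also \cite{LRR}). That theorem is the closest precedent for the linear part of this paper. It is proved by adapting Ma\~n\'e's successive estimates of contraction, angles and domination.

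In this paper we replace these steps by one application of the spectral theorem. Given a closed orbit, we add to the Hamiltonian $s/2$ times the squared distance to the orbit, suitably cut off. The linearized equation $u'=Au$ becomes $u'=(A+sJ_0)u$, where $J_0$ is the standard complex structure. This is the eigenvalue equation $Lu=su$ for the self-adjoint operator
$$L=-J_0\Big(\frac{d}{dt}-A\Big).$$
So the star property gives a gap around $0$ in the periodic spectrum of $L$, and the size of the gap does not depend on the orbit. Applying $L$ to a truncated solution turns the gap into uniform exponential estimates.

The proof needs neither dominated splittings nor the ergodic closing lemma, and it treats all periods alike. The explicit perturbation above takes the place of the Franks lemma. As in the other proofs, we need a supply of closed orbits, since the hypothesis says nothing about other orbits. We take it from the closing lemma of Pugh and Robinson (\cite{PR}), which enters only after the uniform estimates have been proved.

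The ingredients have a history of their own. Mather characterized hyperbolicity by the invertibility of an operator on vector fields (\cite{Mat}). The correspondence between gaps of a self-adjoint operator and exponential dichotomies is due to Johnson (\cite{J}); see Johnson and Nerurkar (\cite{JN}) for linear Hamiltonian systems, and Aubry, MacKay and Baesens (\cite{AMB}) for twist maps. Composing a cocycle with a one-parameter group of rotations is a familiar device, found for instance in an argument of Avila reported in \cite{Y} and, for symplectic cocycles, in \cite{X}. The passage from integral bounds to exponential decay is in the manner of Datko (\cite{D}), and the rescaled cut-off is the idea behind Franks' lemma (\cite{Fr}). Our contribution is to read the star property as a spectral gap and to derive the theorem from it.

\section{Basic definitions and statement of the result}

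\subsection{Hamiltonians and the transversal linear Poincar\'e flow}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2d$, $d\geq2$. Fix a smooth almost complex structure $J$ compatible with $\omega$, so that $\langle u,v\rangle=\omega(u,Jv)$ is a Riemannian metric and $J$ is an isometry. We write $\nabla$ for its gradient and Levi-Civita connection, regard Hessians as symmetric operators, and put
$$\|G\|_{C^2}=\sup_M\,\max\{|G|,\,|\nabla G|,\,\|\nabla^2G\|\}.$$
A \emph{Hamiltonian} is a function $H\in C^2(M,\R)$. Its vector field $X_H=J\nabla H$ is of class $C^1$, and the flow $X_H^t$ preserves $H$ and $\omega$. (The opposite sign convention only reverses time.) A point $x$ is \emph{regular} if $X_H(x)\neq0$.

\begin{definition}
If $\EE_{H,e}$ is a connected component of $H^{-1}(\{e\})$ all of whose points are regular, we call $(H,e,\EE_{H,e})$ a \textbf{Hamiltonian system}.
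\end{definition}

Such a hypersurface has an open neighbourhood $\mathcal W$ with the following property. For $\tilde H$ close to $H$ in the $C^2$-topology and $\tilde e$ close to $e$, the set
$$\EE_{\tilde H,\tilde e}=\tilde H^{-1}(\{\tilde e\})\cap\mathcal W$$
is again a regular component of a level set. It is called the \emph{continuation} of $\EE_{H,e}$.

At a regular point $x$ let
$$\NN_x=\{X_H(x),\nabla H(x)\}^{\perp},$$
and let $\Pi\colon T_xM\to\NN_x$ be the orthogonal projection. The space $\NN_x$ is $J$-invariant, has dimension $2d-2$, and satisfies $\ker dH(x)=\R X_H(x)\oplus\NN_x$. The \emph{transversal linear Poincar\'e flow} is
$$\Phi_H^t(x)=\Pi\circ DX_H^t(x)\colon\NN_x\longrightarrow\NN_{X_H^t(x)}.$$
It represents the action of $DX_H^t$ on $\ker dH/\R X_H$. Hence it is a linear cocycle and it preserves $\omega$.

\subsection{Hyperbolicity and the star property}

A regular periodic point $p$ of period $T$, or its orbit, is \emph{hyperbolic} if $\Phi_H^T(p)$ has no eigenvalue of modulus one. In that case $\NN_p=E^s_p\oplus E^u_p$, where $\Phi_H^t(p)v$ decays exponentially as $t\to+\infty$ for $v\in E_p^s$, and as $t\to-\infty$ for $v\in E_p^u$. Both spaces have dimension $d-1$, because the eigenvalues of a symplectic map come in reciprocal pairs.

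\begin{definition}
We call $(H,e,\EE_{H,e})$ a \textbf{Hamiltonian star system} if, for all $(\tilde H,\tilde e)$ in some neighbourhood of $(H,e)$ in $C^2(M,\R)\times\R$, every closed orbit of $\tilde H$ in $\EE_{\tilde H,\tilde e}$ is hyperbolic.
\end{definition}

\begin{definition}\label{anosov}
We call $(H,e,\EE_{H,e})$ \textbf{Anosov} if there are a continuous $\Phi_H^t$-invariant splitting $\NN=E^s\oplus E^u$ over $\EE_{H,e}$ and constants $C>0$, $\theta\in(0,1)$ such that, for all $x\in\EE_{H,e}$ and $t\geq0$,
$$\|\Phi_H^t(x)|_{E^s_x}\|\leq C\theta^t\qquad\text{and}\qquad\|\Phi_H^{-t}(x)|_{E^u_x}\|\leq C\theta^t.$$
\end{definition}

These notions concern the cocycle on $\ker dH/\R X_H$ over compact sets, so our choice of metric is no restriction. The form with $C=1$ used in \cite{BRT} is obtained in the usual way. Fix $\vartheta\in(\theta,1)$ and take $\int_0^\infty\vartheta^{-2t}|\Phi_H^{\pm t}(x)v|^2dt$ as the new squared norm, with the sign $+$ on $E^s$ and $-$ on $E^u$.

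\subsection{Statement of the result}

We prove the main theorem of \cite{BRT}.

\begin{maintheorem}\label{mainth}
Every Hamiltonian star system on a closed symplectic manifold of dimension $2d$, $d\geq2$, is Anosov.
\end{maintheorem}

\section{Star systems are Anosov - proof of Theorem~\ref{mainth}}

\subsection{A spectral gap for periodic linear Hamiltonian systems}

Let
$$J_0=\begin{pmatrix}0&-\mathbf 1_n\\ \mathbf 1_n&0\end{pmatrix}.$$
The Lie algebra $\mathfrak{sp}(2n,\R)$ consists of the real matrices $A$ for which $J_0A$ is symmetric. A linear differential equation with $T$-periodic coefficients is \emph{hyperbolic} if its monodromy, that is, its fundamental solution at time $T$, has no eigenvalue of modulus one.

The first lemma is the main step. Its conclusion involves neither the period nor the size of the coefficients.

\begin{lemma}\label{gap}
Let $A\colon\R\to\mathfrak{sp}(2n,\R)$ be continuous and $T$-periodic, and let $\epsilon>0$. Suppose that
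\begin{equation}\label{family}
u'=(A(t)+sJ_0)\,u
\end{equation}
is hyperbolic for every $s\in(-\epsilon,\epsilon)$. If $w'=Aw$, then $f=|w|^2$ satisfies
\begin{equation}\label{hardy}
\epsilon^2\int_\R\varphi^2f\,dt\leq\int_\R(\varphi')^2f\,dt
\end{equation}
for every Lipschitz function $\varphi\colon\R\to\R$ with compact support.
\end{lemma}

\begin{proof}
Choose an integer $k\geq1$ such that $\varphi$ is supported in $(-kT/2,kT/2)$. On $L^2(\R/kT\mathbb Z,\mathbb C^{2n})$ consider the operator
$$Lu=-J_0u'+J_0Au,$$
whose domain is the Sobolev space $W^{1,2}$. Fourier series show that $-J_0\,d/dt$ is self-adjoint with compact resolvent. Multiplication by $J_0A$ is bounded and symmetric, so $L$ is also self-adjoint with compact resolvent. Thus $L$ has an orthonormal basis of eigenfunctions, with real eigenvalues.

An eigenfunction with eigenvalue $s$ is a nonzero $kT$-periodic solution of \eqref{family}. The monodromy of \eqref{family} then has a $k$-th root of unity as an eigenvalue, and so $|s|\geq\epsilon$. Expanding in eigenfunctions, we get
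$$\epsilon\|u\|_{L^2}\leq\|Lu\|_{L^2}\qquad\text{for all }u\in W^{1,2}.$$
Let $u$ be the $kT$-periodic function equal to $\varphi w$ on $[-kT/2,kT/2]$. On that interval $Lu=-\varphi'J_0w$, and \eqref{hardy} follows.
\end{proof}

Next we show that \eqref{hardy} forces a decaying solution to decay at a definite rate. For $\epsilon>0$ and $K\geq1$ put
\begin{equation}\label{constants}
\theta=(1+\epsilon^2)^{-1/2},\qquad C=K^2(\epsilon+\epsilon^{-1}).
\end{equation}

\begin{lemma}\label{decay}
Let $f\colon\R\to[0,\infty)$ be continuous and integrable on $[0,\infty)$. Suppose that \eqref{hardy} holds for every compactly supported Lipschitz $\varphi$, and that $f(t_1)\leq K^2f(t_2)$ whenever $|t_1-t_2|\leq1$. Then
$$f(\tau+t)\leq C^2\theta^{2t}f(\tau)\qquad\text{for all }\tau\in\R,\ t\geq0.$$
\end{lemma}

\begin{proof}
Put $F(t)=\int_t^\infty f$. Given $t\in\R$ and $R>t+1$, let $\varphi$ be equal to $1$ on $[t+1,R]$, zero outside $(t,R+1)$, and affine on $[t,t+1]$ and on $[R,R+1]$. Letting $R\to\infty$ in \eqref{hardy} gives
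$$\epsilon^2F(t+1)\leq\int_t^{t+1}f=F(t)-F(t+1),$$
that is, $F(t+1)\leq\theta^2F(t)$. The integral in the middle lies between $K^{-2}f(t)$ and $K^2f(t)$. Hence
$$f(t)\leq K^2F(t)\qquad\text{and}\qquad(1-\theta^2)F(t)\leq K^2f(t).$$
Since $F$ is non-increasing, for $t\geq0$ we obtain
\begin{align*}
f(\tau+t)&\leq K^2F(\tau+\lfloor t\rfloor)\leq K^2\theta^{2(t-1)}F(\tau)\\
&\leq\frac{K^4}{\theta^2(1-\theta^2)}\,\theta^{2t}f(\tau)=C^2\theta^{2t}f(\tau).\qedhere
\end{align*}
\end{proof}

\subsection{Perturbation along a closed orbit}

We now realize the family \eqref{family} by Hamiltonians, at a $C^2$-cost which does not depend on the orbit.

\begin{lemma}\label{realize}
There is a constant $B>0$ with the following property. Let $H\in C^2(M,\R)$, let $p$ be a regular periodic point of period $T$, and let $\gamma(t)=X_H^t(p)$. Then there is $G\in C^2(M,\R)$ such that:
\begin{enumerate}
\item $\|G\|_{C^2}\leq B$;
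\item $G$ and $\nabla G$ vanish on $\gamma$, so that $\gamma$ is a closed orbit of every $H_s=H+sG$, with the same parametrization, energy and bundle $\NN$;
\item in a suitable $T$-periodic orthonormal frame of $\NN$ along $\gamma$, and for every $s\in\R$, the map $\Phi^t_{H_s}(p)$ is the fundamental solution of \eqref{family}. Here $A\colon\R\to\mathfrak{sp}(2d-2,\R)$ is continuous and $T$-periodic, and neither $A$ nor the frame depends on $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\frac12\dist(\cdot,\gamma)^2$. We first recall why $\rho$ is $C^2$ near $\gamma$ (cf.\ \cite{Fo}). As $X_H$ is $C^1$, the orbit is an embedded $C^2$ circle. Its normal exponential map is therefore a $C^1$-diffeomorphism near the zero section, and the nearest point projection $\pi$ onto $\gamma$ is well defined and $C^1$ in a tube around $\gamma$. In this tube the first variation formula gives $\nabla\rho(y)=-\exp_y^{-1}(\pi(y))$. So $\rho$ is $C^2$ there, and $|\nabla\rho|^2=2\rho$.

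Let $x\in\gamma$. The Hessian $\nabla^2\rho(x)$ annihilates $X_H(x)$, because $\nabla\rho=0$ on $\gamma$. Moreover $\rho(\exp_xv)=\frac12|v|^2$ for small $v\perp X_H(x)$. Hence $\nabla^2\rho(x)$ is the orthogonal projection onto $X_H(x)^\perp$.

Fix once and for all a smooth $\beta\colon[0,\infty)\to\R$ with $\beta(t)=t$ near $0$ and $\beta(t)=0$ for $t\geq1/2$. Let $b$ be a bound for $|\beta|$, $|\beta'|$ and $|\beta''|$. Choose $r\in(0,1)$ so small that $\{\rho\leq r\}$ lies in the tube and $\|\nabla^2\rho\|\leq2$ on this set. Define
$$G=r\,\beta(\rho/r).$$
This function vanishes outside $\{\rho\leq r/2\}$. On $\{\rho\leq r\}$ we have $|G|\leq b$, $|\nabla G|\leq b\sqrt{2r}$ and
$$\|\nabla^2G\|\leq b\,\|\nabla^2\rho\|+\frac br\,|\nabla\rho|^2\leq4b.$$
This proves (1) with $B=4b$. Since $G=\rho$ near $\gamma$, (2) holds as well.

To prove (3), define
$$\DD\xi=\Pi(\nabla_t\xi-\nabla_\xi X_H)$$
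for $C^1$ vector fields $\xi(t)$ along $\gamma(t)$. For a $C^1$ function $a(t)$ we have $\DD(a\xi)=a'\Pi\xi+a\DD\xi$ and $\DD(aX_H)=0$. Given $v\in\NN_p$, put
$$\xi(t)=DX^t_{H_s}(p)v,\qquad u(t)=\Phi^t_{H_s}(p)v.$$
Then $\xi=u+aX_H$, where $u$ and $a$ are $C^1$. Since $\nabla G=0$ on $\gamma$, the variational equation of $X_{H_s}=X_H+sJ\nabla G$ reads
$$\nabla_t\xi=\nabla_\xi X_H+sJ(\nabla^2G)\xi=\nabla_\xi X_H+sJu.$$
Therefore
\begin{equation}\label{intrinsic}
\DD u=\DD\xi=sJu.
\end{equation}

A Hermitian vector bundle over a circle is trivial, as the unitary group is connected. So $\NN$ has a $T$-periodic orthonormal $C^1$ frame along $\gamma$ in which $J$ is $J_0$, and in which $\omega$ is consequently the standard form. By the Leibniz rule above, $\DD$ acts on sections of $\NN$ in this frame as $d/dt-A(t)$, with $A$ continuous, $T$-periodic and independent of $s$. Thus \eqref{intrinsic} is \eqref{family}. Finally $A(t)\in\mathfrak{sp}(2d-2,\R)$, because the fundamental solution for $s=0$ is $\Phi_H^t(p)$, which is symplectic.
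\end{proof}

\subsection{Hyperbolicity of the energy hypersurface}

From now on $(H,e,\EE_{H,e})$ is a Hamiltonian star system. Choose $\delta>0$ such that $\EE_{\tilde H,\tilde e}$ is defined, and all its closed orbits are hyperbolic, whenever $\|\tilde H-H\|_{C^2}<2\delta$ and $|\tilde e-e|<\delta$. By Gronwall's inequality there is $K\geq1$ such that $\|DX^t_{\tilde H}\|\leq K$ for all these $\tilde H$ and all $|t|\leq1$. The same bound holds for $\Phi^t_{\tilde H}$. Put $\epsilon=\delta/B$, and let $\theta$ and $C$ be given by \eqref{constants}.

\begin{lemma}\label{uniform}
Suppose that $\|\tilde H-H\|_{C^2}<\delta$ and $|\tilde e-e|<\delta$, and let $p\in\EE_{\tilde H,\tilde e}$ be a periodic point of $\tilde H$. Then, for all $\tau\in\R$ and $t\geq0$,
\begin{equation}\label{estimates}
\begin{aligned}
|\Phi_{\tilde H}^{\tau+t}(p)v|&\leq C\theta^t\,|\Phi_{\tilde H}^{\tau}(p)v|&&\text{if }v\in E^s_p,\\
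|\Phi_{\tilde H}^{\tau-t}(p)v|&\leq C\theta^t\,|\Phi_{\tilde H}^{\tau}(p)v|&&\text{if }v\in E^u_p.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{realize} to $\tilde H$ and $p$. For $|s|<\epsilon$ we have $\|\tilde H+sG-H\|_{C^2}<2\delta$, and the orbit of $p$ is a closed orbit in $\EE_{\tilde H+sG,\tilde e}$. It is hyperbolic by the choice of $\delta$, and so \eqref{family} is hyperbolic. By Lemma~\ref{gap}, the function $f(t)=|\Phi^t_{\tilde H}(p)v|^2$ satisfies \eqref{hardy} for every $v\in\NN_p$. So does $f(-t)$, by a change of variable. Now apply Lemma~\ref{decay} to $f(t)$ if $v\in E_p^s$, and to $f(-t)$ if $v\in E_p^u$.
\end{proof}

To reach the other points of $\EE_{H,e}$ we use the Hamiltonian closing lemma, in the following weak form.

\begin{theorem}[Pugh and Robinson {\cite[\S9]{PR}}]\label{closing}
Let $H\in C^2(M,\R)$ and let $x$ be a regular non-wandering point of $X_H^t$. Then there are Hamiltonians $H_j\to H$ in the $C^2$-topology and periodic points $p_j$ of $X_{H_j}^t$ such that $p_j\to x$.
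\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Let $x\in\EE_{H,e}$. The flow preserves the finite volume $\omega^d$, so $x$ is non-wandering by Poincar\'e recurrence. Take $H_j$ and $p_j$ from Theorem~\ref{closing}. Then $H_j(p_j)\to e$, and $p_j\in\mathcal W$ for large $j$. So Lemma~\ref{uniform} applies to $H_j$ and $p_j$ for large $j$.

After passing to a subsequence, $E^s_{p_j}$ and $E^u_{p_j}$ converge to $(d-1)$-dimensional subspaces $E^s_x$ and $E^u_x$ of $\NN_x$. For each fixed $t$ we have $X^t_{H_j}\to X^t_H$ in the $C^1$-topology. Hence $\Phi^t_{H_j}(p_j)v_j\to\Phi^t_H(x)v$ whenever $v_j\to v$, and \eqref{estimates} holds with $(H,x)$ in place of $(\tilde H,p)$. Taking $\tau=0$ gives the inequalities of Definition~\ref{anosov}, with constants independent of $x$. Taking $\tau=-t$ in the first line and $\tau=t$ in the second gives, for $t\geq0$,
\begin{align*}
|\Phi_H^{-t}(x)v|&\geq C^{-1}\theta^{-t}|v|\quad\text{if }v\in E^s_x,\\
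|\Phi_H^{t}(x)v|&\geq C^{-1}\theta^{-t}|v|\quad\text{if }v\in E^u_x.
\end{align*}

Thus, in forward time, vectors of $E^s_x$ tend to zero and nonzero vectors of $E^u_x$ tend to infinity. It follows that $E^s_x\cap E^u_x=\{0\}$, and $\NN_x=E^s_x\oplus E^u_x$ by counting dimensions. Decomposing a vector along this sum, we find that
\begin{align*}
E^s_x&=\Big\{v\in\NN_x:\ \sup_{t\geq0}|\Phi_H^t(x)v|<\infty\Big\},\\
E^u_x&=\Big\{v\in\NN_x:\ \sup_{t\leq0}|\Phi_H^t(x)v|<\infty\Big\}.
\end{align*}
So the splitting does not depend on the choices made, and it is $\Phi^t_H$-invariant.

It remains to check continuity. If $x_j\to x$ in $\EE_{H,e}$, any accumulation point of the spaces $E^s_{x_j}$ is a $(d-1)$-dimensional subspace of $\NN_x$ on which $|\Phi_H^t(x)v|\leq C\theta^t|v|$ for all $t\geq0$. It therefore equals $E^s_x$. The same argument applies to $E^u$ in backward time. Hence $(H,e,\EE_{H,e})$ is Anosov.
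\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Andronov and L. Pontrjagin, \emph{Syst\`emes grossiers}, Dokl. Akad. Nauk SSSR \textbf{14} (1937), 247--250.

\bibitem{Ao} N. Aoki, \emph{The set of Axiom A diffeomorphisms with no cycles}, Bol. Soc. Brasil. Mat. \textbf{23} (1992), 21--65.

\bibitem{AC} A. Arbieto and T. Catalan, \emph{Hyperbolicity in the volume-preserving scenario}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1644--1666.

\bibitem{Ar} M.-C. Arnaud, \emph{Le ``closing lemma'' en topologie $C^1$}, M\'em. Soc. Math. Fr. \textbf{74} (1998).

\bibitem{AMB} S. Aubry, R. S. MacKay and C. Baesens, \emph{Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models}, Phys. D \textbf{56} (1992), 123--134.

\bibitem{BFR} M. Bessa, C. Ferreira and J. Rocha, \emph{On the stability of the set of hyperbolic closed orbits of a Hamiltonian}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 373--383.

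\bibitem{BR} M. Bessa and J. Rocha, \emph{Three-dimensional conservative star flows are Anosov}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 839--846.

\bibitem{BRT} M. Bessa, J. Rocha and M. J. Torres, \emph{Hyperbolicity and stability for Hamiltonian flows}, J. Differential Equations \textbf{254} (2013), 309--322; arXiv:1204.1161.

\bibitem{BV} J. Bochi and M. Viana, \emph{Lyapunov exponents: how frequently are dynamical systems hyperbolic?}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004, 271--297.

\bibitem{BGV} C. Bonatti, N. Gourmelon and T. Vivier, \emph{Perturbations of the derivative along periodic orbits}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1307--1337.

\bibitem{Co} G. Contreras, \emph{Geodesic flows with positive topological entropy, twist maps and hyperbolicity}, Ann. of Math. \textbf{172} (2010), 761--808.

\bibitem{D} R. Datko, \emph{Uniform asymptotic stability of evolutionary processes in a Banach space}, SIAM J. Math. Anal. \textbf{3} (1972), 428--445.

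\bibitem{Fe} C. Ferreira, \emph{Stability properties of divergence-free vector fields}, Dyn. Syst. \textbf{27} (2012), 223--238.

\bibitem{Fo} R. L. Foote, \emph{Regularity of the distance function}, Proc. Amer. Math. Soc. \textbf{92} (1984), 153--155.

\bibitem{Fr} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{158} (1971), 301--308.

\bibitem{GW} S. Gan and L. Wen, \emph{Nonsingular star flows satisfy Axiom A and the no-cycle condition}, Invent. Math. \textbf{164} (2006), 279--315.

\bibitem{Ha} S. Hayashi, \emph{Diffeomorphisms in $\mathcal F^1(M)$ satisfy Axiom A}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 233--253.

\bibitem{J} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61} (1986), 54--78.

\bibitem{JN} R. Johnson and M. Nerurkar, \emph{Exponential dichotomy and rotation number for linear Hamiltonian systems}, J. Differential Equations \textbf{108} (1994), 201--216.

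\bibitem{LRR} A. Lazrag, L. Rifford and R. Ruggiero, \emph{Franks' lemma for $C^2$-Ma\~n\'e perturbations of Riemannian metrics and applications to persistence}, J. Mod. Dyn. \textbf{10} (2016), 379--411; arXiv:1502.01145.

\bibitem{Ma1} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. \textbf{116} (1982), 503--540.

\bibitem{Ma2} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{66} (1988), 161--210.

\bibitem{Mat} J. N. Mather, \emph{Characterization of Anosov diffeomorphisms}, Indag. Math. \textbf{30} (1968), 479--483.

\bibitem{N} S. Newhouse, \emph{Quasi-elliptic periodic points in conservative dynamical systems}, Amer. J. Math. \textbf{99} (1977), 1061--1087.

\bibitem{PR} C. Pugh and C. Robinson, \emph{The $C^1$ closing lemma, including Hamiltonians}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 261--313.

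\bibitem{V} T. Vivier, \emph{Robustly transitive $3$-dimensional regular energy surfaces are Anosov}, preprint, Institut de Math\'ematiques de Bourgogne, 2005.

\bibitem{X} D. Xu, \emph{Density of positive Lyapunov exponents for symplectic cocycles}, J. Eur. Math. Soc. \textbf{21} (2019), 3143--3190; arXiv:1506.05403.

\bibitem{Y} J.-C. Yoccoz, \emph{Some questions and remarks about $SL(2,\R)$ cocycles}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004, 447--458.

\end{thebibliography}

\end{document}
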